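# A global covering formula for limit sets, and the dimension spectra of all finitely generated Kleinian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Stuart computed the Assouad and lower spectra of geometrically finite Kleinian limit sets. We strengthen their theorem in three ways. We determine the covering number of every ball at every scale up to a constant factor, in a setting that includes all rank one symmetric spaces. We remove the hypothesis of geometric finiteness for finitely generated subgroups of $\mathrm{PSL}_2(\mathbb C)$. For geometrically finite groups in real hyperbolic space, we also obtain local volume asymptotics with an exact leading constant.

## 1. Introduction

### Notation

Let $X$ be a proper CAT($-1$) space with base point $o$. Let $\Gamma$ be a non-elementary discrete group of isometries, with limit set $\Lambda$, Poincaré exponent $\delta<\infty$ and Patterson–Sullivan probability measure $\mu$. Give $\partial X$ the visual metric $\sigma(\xi,\eta)=e^{-(\xi|\eta)}$, where $(\xi|\eta)$ is the Gromov product at $o$. For the ball model of $\mathbb H^{n+1}$ with $o=0$, this is half the chordal metric.

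Write $B(\xi,R)$ for a closed ball **in $\Lambda$**, and $N_r(A)$ for the least number of sets of diameter at most $r$ that cover $A$. For $\xi\in\Lambda$ and $t,s\ge0$ put
$$N(\xi,t,s)=N_{e^{-t-s}}\big(B(\xi,e^{-t})\big),\qquad Q(\xi,t,s)=\frac{\mu(B(\xi,e^{-t}))}{\mu(B(\xi,e^{-t-s}))}.$$
Constants in $\lesssim$, $\approx$ and $O(\cdot)$ never depend on $\xi,t,s$.

The Assouad dimension $\dim_{\rm A}\Lambda$ is the infimum of those $a$ with $N\lesssim e^{as}$. The lower dimension $\dim_{\rm L}\Lambda$ is the supremum of those $a$ with $N\gtrsim e^{as}$. Restricting to $t=\theta(t+s)$, for $\theta\in(0,1)$, defines the spectra $\dim^\theta_{\rm A}$ and $\dim^\theta_{\rm L}$. For $\mu$ one uses $Q$ in place of $N$.

A parabolic point $p$ is *bounded* if its stabiliser $\Gamma_p$ acts cocompactly on $\Lambda\setminus\{p\}$. Call it *regular of rank* $k(p)>0$ if
$$\#\{g\in\Gamma_p: d(o,go)\le 2v\}\approx_p e^{k(p)v}\qquad(v\ge0).$$
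In $\mathbb H^{n+1}$ every parabolic point is regular, with its usual rank. Regularity is also automatic for geometrically finite groups in every rank one symmetric space [Ne, HP, Sc].

Given an invariant set $P$ of regular bounded parabolic points, fix an invariant family $\{H_p\}_{p\in P}$ of disjoint closed horoballs not containing $o$. Let $\xi_t$ be the point at distance $t$ from $o$ on the ray to $\xi$. If $\xi_t\in H_p$, put $\rho(\xi,t)=d(\xi_t,\partial H_p)$ and $k(\xi,t)=k(p)$. Otherwise set both equal to $0$. Finally, let
$$\alpha=\max_{p\in P}(k(p)-\delta)_+,\qquad \beta=\max_{p\in P}(\delta-k(p))_+,\qquad \Theta=\min\Big\{1,\frac{\theta}{1-\theta}\Big\},$$
with $\alpha=\beta=0$ if $P$ is empty.

### Previously known results

For geometrically finite groups of $\mathbb H^{n+1}$, with $P$ the set of all parabolic points, Fraser and Stuart [FS1] proved
$$\begin{aligned}
\dim^\theta_{\rm A}\Lambda&=\delta+\alpha\Theta,&\qquad \dim^\theta_{\rm A}\mu&=\delta+\beta+(\alpha-\beta)_+\Theta,\\
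\dim^\theta_{\rm L}\Lambda&=\delta-\beta\Theta,& \dim^\theta_{\rm L}\mu&=\delta-\alpha-(\beta-\alpha)_+\Theta.
\end{aligned}\tag{1.1}$$
Fraser [Fr] had shown that the Assouad and lower dimensions are given by the same expressions with $\Theta=1$. These results determine the extreme values of $N$ over $\xi$, up to factors $e^{\varepsilon s}$. Related local counts of horoballs appear in [FS2].

For the measure there is a pointwise statement, the global measure formula of Stratmann and Velani [SV]:
$$\mu(B(\xi,e^{-t}))\approx e^{-\delta t+(k(\xi,t)-\delta)\rho(\xi,t)}.\tag{1.2}$$
It was extended to more general spaces in [Ne, Sc, DSU, BT].

For finitely generated, geometrically infinite subgroups of $\mathrm{PSL}_2(\mathbb C)$, Bishop and Jones [BJ] proved $\dim_{\rm H}\Lambda=2$. Hence the Assouad dimension and spectrum equal $2$; see [Fr, §2.3]. The only general result I know on the lower dimension of these sets is that it is positive, by uniform perfectness [JV].

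Exact asymptotics for the size of the whole limit set are known in special cases by renewal theory, including Schottky groups and Apollonian packings [La, KK].

### New results

**Theorem A (global covering formula).** *Let $\Gamma$ be geometrically finite, let $P$ be the set of all its parabolic points, and assume they are regular. Then for all $\xi\in\Lambda$ and $t,s\ge0$,*
$$N(\xi,t,s)\approx \exp\Big(\delta s+(k(\xi,t)-\delta)\min\{\rho(\xi,t),s\}\Big).\tag{1.3}$$
*Moreover, with $\tau=\min\{s,t\}$,*
$$\begin{aligned}
\sup_\xi N&\approx e^{\delta s+\alpha\tau},&\qquad \sup_\xi Q&\approx e^{(\delta+\beta)s+(\alpha-\beta)_+\tau},\\
\inf_\xi N&\approx e^{\delta s-\beta\tau},& \inf_\xi Q&\approx e^{(\delta-\alpha)s-(\beta-\alpha)_+\tau}.
\end{aligned}\tag{1.4}$$

This contains (1.1) and Fraser's theorem, with no $\varepsilon$-loss. It also extends them to complex, quaternionic and octonionic hyperbolic space.

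**Theorem B (geometrically infinite groups).** *Let $\Gamma<\mathrm{PSL}_2(\mathbb C)$ be finitely generated and geometrically infinite. Let $P$ be its set of bounded parabolic points of rank one. For every $\varepsilon>0$, and all $\xi\in\Lambda$ and $t,s\ge0$,*
$$e^{(2-\varepsilon)s-\min\{\rho(\xi,t),s\}}\lesssim_\varepsilon N(\xi,t,s)\lesssim e^{2s-\min\{\rho(\xi,t),s\}}.\tag{1.5}$$
*If $P=\emptyset$, then $\dim_{\rm L}\Lambda=\dim_{\rm L}^\theta\Lambda=2$. Otherwise $\dim_{\rm L}\Lambda=1$ and $\dim^\theta_{\rm L}\Lambda=2-\Theta$.*

Thus **the formulae for $\Lambda$ in (1.1) hold for every non-elementary finitely generated Kleinian group in $\mathrm{PSL}_2(\mathbb C)$**, provided $\delta$ is read as $\dim_{\rm H}\Lambda$ and only bounded parabolic points are counted.

The $\varepsilon$ in (1.5) cannot be removed when $\Lambda\ne\widehat{\mathbb C}$, because $\Lambda$ then has area zero [Ag, CG, Ca]. Theorem B makes no claim about $\mu$.

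For the third result, let $X=\mathbb H^{n+1}$ and let $\mathrm{vol}$ be normalised volume on $\mathbb S^n$. Put
$$\Lambda_r=\{z\in\mathbb S^n:\sigma(z,\Lambda)\le r\},\qquad \nu_r=r^{\delta-n}\,\mathrm{vol}|_{\Lambda_r}.$$

**Theorem C (exact asymptotics).** *Let $\Gamma$ be a geometrically finite group of $\mathbb H^{n+1}$. There is $\kappa\in(0,\infty)$ such that $\nu_r\to\kappa\mu$ weakly as $r\to0$. In particular, $\Lambda$ is Minkowski measurable.*

*Moreover, for every $\varepsilon>0$ there is $M$ with the following property. Suppose $\xi\in\Lambda$, $R=e^{-t}$, $r=e^{-t-s}$ and $s\ge\rho(\xi,t)+M$. Then*
$$|\nu_r(f)-\kappa\mu(f)|\le\varepsilon\,\mu(B(\xi,R))\tag{1.6}$$
*for every $R^{-1}$-Lipschitz function $f:\mathbb S^n\to[0,1]$ supported within distance $R/2$ of $\xi$.*

Since $\rho(\xi,t)\le t$, this applies uniformly in $\xi$ when $R=r^\theta$ with $\theta<1/2$ and $r$ small. That is the whole range below the phase transition in (1.1).

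The analysis of a cusp by inversion follows ideas of Sullivan and of [SV, Fr, FS1]. Blow-ups of degenerate limit sets were studied by McMullen [Mc]. The ergodic input to Theorem C is due to Roblin [Ro] and Oh–Shah [OS].

## 2. Balls near the orbit

Let $b_\eta(x)=\lim_{v\to\infty}(v-d(x,\eta_v))$. The visual metrics $\sigma_x$ based at points $x\in X$ are equivariant under isometries, and they satisfy [Bou]
$$\sigma_x(\eta,\zeta)=e^{(b_\eta(x)+b_\zeta(x))/2}\sigma(\eta,\zeta).\tag{2.1}$$
The measures $d\mu_x(\eta)=e^{\delta b_\eta(x)}d\mu(\eta)$ are $\Gamma$-equivariant and have support $\Lambda$.

Thinness of triangles gives a constant $C_0>0$ with
$$\big|b_\eta(\xi_t)-\big(2\min\{t,(\xi|\eta)\}-t\big)\big|\le C_0.\tag{2.2}$$
It also gives two facts that we use freely:

- If $\sigma(\xi,\eta)\lesssim e^{-t}$, then $d(\xi_v,\eta_v)=O(1)$ for $v\le t$.
- If $\sigma(\xi,\eta)\gtrsim e^{-t}$, then $\xi_t$ is within $O(1)$ of the geodesic $(\xi,\eta)$.

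Here and below, constants in a conclusion may depend on those in the hypothesis.

**Lemma 1.** *Suppose $d(\xi_t,\Gamma o)\le D$, and put $B=B(\xi,e^{-t})$. With constants depending on $D$, the set $\Lambda$ is covered by $O(1)$ sets $gB$, where $g\in\Gamma$ and $d(g\xi_t,o)=O(1)$. Moreover,*
$$N_{Ce^{-s}}(\Lambda)\lesssim N(\xi,t,s)\le N_{e^{-s}/C}(\Lambda),\qquad \mu(B)\approx e^{-\delta t}.$$

*Proof.* Choose $\gamma\in\Gamma$ with $d(\gamma\xi_t,o)\le D$. For $\eta\in\Lambda\setminus B$, (2.1) and (2.2) give
$$\sigma(\gamma\xi,\gamma\eta)\approx\sigma_{\xi_t}(\xi,\eta)\approx1.$$
Hence $\gamma B\supset B(\gamma\xi,c)$ for some $c=c(D)>0$.

The action on the compact set $\Lambda$ is minimal, so finitely many translates of any nonempty open subset cover $\Lambda$. Apply this to the open $c/2$-balls about a finite $c/2$-net. We obtain one finite set $G\subset\Gamma$ with $G\cdot B(\eta,c)=\Lambda$ for all $\eta\in\Lambda$. The elements $g\in G\gamma$ prove the first assertion.

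For these $g$, (2.2) gives $b_\eta(g^{-1}o)=t+O(1)$ on $B$. So on $B$ the map $g$ multiplies distances by $\approx e^t$ and measure by $\approx e^{\delta t}$. The estimates follow. ∎

## 3. Balls in a bounded cusp

In this section $\Gamma$ need not be geometrically finite. We assume only that $P$ consists of finitely many orbits of regular bounded parabolic points.

Put $u_p=d(o,H_p)$ and $h_p=b_p-u_p$. Then $H_p=\{h_p\ge0\}$, and $\rho(\xi,t)=h_p(\xi_t)$ when $\xi_t\in H_p$. On $Z_p=\Lambda\setminus\{p\}$ define
$$\lambda_p(\eta)=\frac{e^{-u_p}}{\sigma(p,\eta)^2},\qquad \sigma^p(\eta,\zeta)=\sqrt{\lambda_p(\eta)\lambda_p(\zeta)}\;\sigma(\eta,\zeta),\qquad \mu^p=\lambda_p^\delta\,\mu.$$
By (2.1), for every $x\in X$,
$$\sigma^p(\eta,\zeta)=\frac{e^{h_p(x)}\sigma_x(\eta,\zeta)}{\sigma_x(p,\eta)\sigma_x(p,\zeta)},\qquad \mu^p=e^{\delta h_p(x)}\sigma_x(p,\cdot)^{-2\delta}\mu_x.$$
As $x\to p$ along a ray, $\sigma_x(p,\eta)\to1$. Thus $\sigma^p$ is a limit of metrics and satisfies the triangle inequality. It is the Hamenstädt metric. In $\mathbb H^{n+1}$ with $p=\infty$, it is a multiple of the Euclidean metric.

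The same formulae show that each $\gamma\in\Gamma$ is a measure-preserving isometry $Z_p\to Z_{\gamma p}$. Write $B^p$ and $N^p_\ell$ for balls and covering numbers in $(Z_p,\sigma^p)$.

**Lemma 2.** *The following hold uniformly in $p\in P$, $\eta\in Z_p$ and $L\gtrsim1$, with $k=k(p)$.*

*(a) $\mu^p(B^p(\eta,L))\approx L^k$.*

*(b) If $1\lesssim\ell\lesssim L$, then $N^p_\ell(B^p(\eta,L))\approx(L/\ell)^k$. If $\ell\lesssim1$, then*
$$L^kN_{C\ell}(\Lambda)\lesssim N^p_\ell(B^p(\eta,L))\lesssim L^kN_{\ell/C}(\Lambda).$$

*(c) For $0<r\le e^{-u_p}$, there is $\zeta\in\Lambda$ with $r\lesssim\sigma(p,\zeta)\le r$.*

*Proof.* The triangle inequality for $\sigma$ gives
$$\Big|\sigma^p(\eta,\zeta)-\frac{e^{-u_p}}{\sigma(p,\zeta)}\Big|\le\frac{e^{-u_p}}{\sigma(p,\eta)}.\tag{3.1}$$
In particular, bounded subsets of $Z_p$ are relatively compact.

For (a) and (b), equivariance lets us fix $p$. Choose a compact set $K\subset Z_p$ with $\Gamma_pK=Z_p$, and a point $\eta_0\in K$.

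(a) For $g\in\Gamma_p$, the geodesics from $\eta_0$ and $g\eta_0$ to $p$ come together at height $h_p=\log\sigma^p(\eta_0,g\eta_0)+O(1)$. Comparing their crossings of $\partial H_p$ gives the standard estimate
$$d(o,go)=2\log\big(1+\sigma^p(\eta_0,g\eta_0)\big)+O(1).$$
By regularity, $\approx L^k$ elements $g$ satisfy $\sigma^p(\eta_0,g\eta_0)\le L$. The translates $gK$ cover $Z_p$ with bounded multiplicity. They all have the same diameter and the same positive finite measure. This proves (a) for large $L$. For $L\approx1$ it follows from cocompactness and full support.

(b) The first assertion follows from (a) by comparing the measures of covers and packings. For the second, we may therefore assume $\ell\le1$.

The ball $B^p(\eta,L)$ is covered by $\lesssim L^k$ unit balls. It also contains $\gtrsim L^k$ balls of a fixed small radius at mutual distances greater than $1$. Each ball of either kind can be moved by $\Gamma_p$ to have its centre in $K$. On the moved ball $\sigma^p\approx\sigma$, and it contains a $\sigma$-ball of fixed radius. Now apply Lemma 1 with $t$ bounded.

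(c) Choose $\eta$ with $\sigma(p,\eta)\ge\frac12\operatorname{diam}\Lambda$. The right side of (3.1) is then at most a constant $C_1$. By (a), for every $L\ge1$ there is $\zeta$ with $L\le\sigma^p(\eta,\zeta)\lesssim L$. Take $L=e^{-u_p}/r+C_1$ and use (3.1). ∎

**Lemma 3.** *Suppose $\xi_t\in H_p$. Put $R=e^{-t}$, $\rho=\rho(\xi,t)$ and $B=B(\xi,R)$.*

*(a) $B$ contains a $\sigma^p$-ball of radius $\approx e^\rho$ on which $\lambda_p\approx e^{\rho+t}$.*

*(b) $B\setminus\{p\}=\bigcup_{j\ge0}A_j$, where $\lambda_p\approx e^{\rho+t+2j}$ on $A_j$ and the $\sigma^p$-diameter of $A_j$ is $\lesssim e^{\rho+j}$. For $j\ge1$ we have $A_j\subset B(p,3Re^{-j})$, and $A_j$ is empty unless $\sigma(\xi,p)<2R$.*

*(c) $d(\xi_t,\Gamma o)\le\rho+O(1)$.*

*Proof.* Let $a=\max\{R,\sigma(\xi,p)\}$. By (2.2), $e^{\rho+t}\approx e^{-u_p}a^{-2}$.

(a) There is $\eta\in B(\xi,R/2)$ with $\sigma(p,\eta)\approx a$. If $\sigma(\xi,p)\ge R/4$, take $\eta=\xi$. Otherwise apply Lemma 2(c) with $r=R/4$, which is allowed because $t\ge u_p$.

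Put $R_1=\frac12\min\{R,\sigma(p,\eta)\}\approx R$. Then $B(\eta,R_1)\subset B$, and $\lambda_p\approx e^{\rho+t}$ on $B(\eta,R_1)$. From $\sigma(p,\zeta)\le\sigma(p,\eta)+\sigma(\eta,\zeta)$ we get
$$\sigma^p(\eta,\zeta)\ge\tfrac12\lambda_p(\eta)\min\{\sigma(\eta,\zeta),\sigma(p,\eta)\}.$$
Hence $B^p(\eta,\frac12\lambda_p(\eta)R_1)\subset B(\eta,R_1)$, as required.

(b) If $\sigma(\xi,p)\ge2R$, take $A_0=B$. Otherwise $a\approx R$, and we take
$$A_j=\{\zeta\in B:3Re^{-j-1}<\sigma(p,\zeta)\le3Re^{-j}\}.$$

(c) Take $\eta$ as in (a). The point $\xi_t$ is within $O(1)$ of $\eta_t$, which is within $O(1)$ of the geodesic $(\eta,p)$. On this geodesic $h_p$ is an arclength parameter. So $\xi_t$ is within $\rho+O(1)$ of the point where $(\eta,p)$ crosses $\partial H_p$. These crossing points lie within bounded distance of $\Gamma o$, because $\Gamma_p$ is cocompact on $Z_p$ and $P$ has finitely many orbits. ∎

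The next proposition turns a global covering bound into a local one.

**Proposition 4.** *Suppose $\xi_t\in H_p$. Put $k=k(p)$ and $\rho=\rho(\xi,t)$. For $b>k/2$ let $\Phi_b=e^{bs+(k-b)\min\{\rho,s\}}$.*

*(i) If $s\le\rho$, then $N(\xi,t,s)\approx e^{ks}$.*

*(ii) If $N_r(\Lambda)\lesssim r^{-b}$ for $r\le1$, then $N(\xi,t,s)\lesssim\Phi_b$.*

*(iii) If $N_r(\Lambda)\gtrsim r^{-b}$ for $r\le1$, then $N(\xi,t,s)\gtrsim\Phi_b$.*

*(iv) If $2\delta>k$ and $\mu(\{p\})=0$, then (1.2) holds.*

*Proof.* By Lemma 3(a), $N(\xi,t,s)\ge N^p_\ell(B^p(\eta,L))$ for some $\eta$, with $L\approx e^\rho$ and $\ell\approx e^{\rho-s}$. Lemma 2(b) now gives (iii) and the lower bound in (i).

For the upper bounds use Lemma 3(b). The union of $\{p\}$ and the sets $A_j$ with $j>s+2$ has diameter at most $e^{-t-s}$. For $j\le s+2$, it suffices to cover a $\sigma^p$-ball of radius $\approx e^{\rho+j}$ at $\sigma^p$-scale $\approx e^{\rho+2j-s}$.

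If $s\le\rho$, this takes $\lesssim e^{k(s-j)}$ sets. Summing over $j$ proves (i).

Under the hypothesis of (ii), it takes $\lesssim e^{k(\rho+j)}/W(\rho+2j-s)$ sets, where
$$W(v)=\begin{cases}e^{kv},&v\ge0,\\ e^{bv},&v\le0.\end{cases}$$
We have $W(v+2j)\ge e^{2j\min\{k,b\}}W(v)$ and $\Phi_b=e^{k\rho}/W(\rho-s)\ge1$. Since $k<2\min\{k,b\}$,
$$N(\xi,t,s)\lesssim1+\Phi_b\sum_{j\ge0}e^{(k-2\min\{k,b\})j}\lesssim\Phi_b.$$

For (iv), use $\mu=\lambda_p^{-\delta}\mu^p$ together with Lemmas 2(a) and 3:
$$e^{-\delta(\rho+t)}e^{k\rho}\lesssim\mu(B(\xi,e^{-t}))\lesssim\sum_{j\ge0}e^{-\delta(\rho+t+2j)}e^{k(\rho+j)}\lesssim e^{-\delta(\rho+t)}e^{k\rho}.\qquad∎$$

## 4. Proof of Theorem A

We use two standard facts about geometrically finite groups.

First, the parabolic points are bounded and form finitely many orbits. An invariant disjoint horoball family exists, and the points $\xi_t$ ($\xi\in\Lambda$) outside the horoballs lie within bounded distance of $\Gamma o$ [Bow; Ro, Ch. 1]. With Lemma 3(c), this gives
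$$d(\xi_t,\Gamma o)\le\rho(\xi,t)+O(1)\qquad(\xi\in\Lambda,\ t\ge0).\tag{4.1}$$

Second, if every $\Gamma_p$ is of divergence type, then its exponent is smaller than $\delta$ and $\mu(\{p\})=0$ [DOP; DSU, §17.1]. A regular $\Gamma_p$ has exponent $k(p)/2$ and is of divergence type. So $k_{\max}:=\max_p k(p)<2\delta$, where we take $k_{\max}=0$ if $P$ is empty.

Lemma 1 and Proposition 4(iv) therefore recover (1.2) for all $\xi$ and $t$. In particular, $\mu$ is doubling.

**Step 1: counting horoballs.** We claim that
$$\#\{p:u\le u_p<u+1\}\lesssim e^{\delta u}.\tag{4.2}$$
Put $v=u+1+C_0$. If two distinct such points $p,q$ had $\sigma(p,q)\le e^{-v}$, then (2.2) would give $p_v\in H_p\cap H_q$. So the balls $B(p,e^{-v-1})$ are disjoint. Each has measure $\approx e^{-\delta u}$ by (1.2), which proves (4.2).

**Step 2: the deep points.** For $a,T\ge0$ let
$$E_a(T)=\{\eta\in\Lambda:\rho(\eta,T)\ge a+C_0\}.$$
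By (2.2),
$$E_a(T)\subset\bigcup_{u_p\le T-a}B(p,e^{-t_p}),\qquad t_p=\tfrac12(T+u_p+a).$$
For these $p$ we have $\rho(p,t_p)=\frac12(T-u_p+a)\ge T-t_p\ge0$. Proposition 4(i), (1.2) and (4.2) then give the following, with sums over integers $0\le u\le T-a$:
$$N_{e^{-T}}(E_a(T))\lesssim\sum_u e^{\delta u}e^{k_{\max}(T-a-u)/2}\lesssim e^{\delta(T-a)},\tag{4.3}$$
$$\mu(E_a(T))\lesssim\sum_u e^{-(2\delta-k_{\max})(T-u+a)/2}\lesssim e^{-(2\delta-k_{\max})a}.$$

**Step 3: the covering formula.** Fix $a$ so that $\mu(E_a(T))\le\frac12$ for all $T$. Balls of radius $\approx e^{-T}$ centred in $\Lambda\setminus E_a(T)$ have measure $\approx e^{-\delta T}$. Hence $N_{e^{-T}}(\Lambda\setminus E_a(T))\approx e^{\delta T}$. Together with (4.3), this yields
$$N_r(\Lambda)\approx r^{-\delta}\qquad(0<r\le1).\tag{4.4}$$
Formula (1.3) now follows from Lemma 1 outside the horoballs, and from Proposition 4 with $b=\delta$ inside them.

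**Step 4: the extremes.** Put $F_\xi(t)=(k(\xi,t)-\delta)\rho(\xi,t)$. This is a $\Gamma$-invariant Lipschitz function of the point $\xi_t$.

Let $q^0$ be a loxodromic fixed point, so that $\rho(q^0,t)=O(1)$. Choose points $q^\pm$ with
$$F_{q^+}(t)=\alpha t+O(1),\qquad F_{q^-}(t)=-\beta t+O(1).$$
Each is a parabolic point of extreme rank, or is $q^0$ when the relevant slope is zero. Since $\rho(\xi,t)\le t$, formula (1.3) gives the two estimates for $N$ in (1.4), with the extremes attained up to constants at $q^\pm$.

By (1.2),
$$Q(\xi,t,s)\approx e^{\delta s+F_\xi(t)-F_\xi(t+s)}.$$
Write $\rho_1=\rho(\xi,t)$ and $\rho_2=\rho(\xi,t+s)$. If $\xi_t$ and $\xi_{t+s}$ lie in a common horoball, then $-s\le\rho_1-\rho_2\le\tau$, so $F_\xi(t)-F_\xi(t+s)\le\max\{\alpha\tau,\beta s\}$. Otherwise $\rho_1+\rho_2\le s$, and the difference is at most $\alpha\rho_1+\beta(s-\rho_1)$, with $\rho_1\le\tau$. In both cases it is at most $\beta s+(\alpha-\beta)_+\tau$.

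To attain this bound we splice rays. Suppose $\rho(\xi,u)=O(1)$, and let $q\in\Lambda$. Lemma 1 gives $\xi'\in B(\xi,e^{-u})$ and $g\in\Gamma$ with $g\xi'=q$ and $d(g\xi_u,o)=O(1)$. Then
$$d(\xi'_v,\xi_v)=O(1)\quad(v\le u),\qquad d(g\xi'_{u+v},q_v)=O(1)\quad(v\ge0).$$

Let $0\le h\le\tau$. There is $\eta\in\Lambda$ with $F_\eta(h)=\alpha h+O(1)$ and $\rho(\eta,2h)=O(1)$. If $\alpha=0$, take $\eta=q^0$. Otherwise choose $\eta$ with $\sigma(\eta,q^+)\approx e^{-h}$ by Lemma 2(c), and apply (2.2).

Now splice so as to follow $q^0$ for time $t-h$, then $\eta$ for time $2h$, and then $q^-$. The resulting point $\xi$ satisfies
$$F_\xi(t)-F_\xi(t+s)=\alpha h+\beta(s-h)+O(1).$$
Taking $h=0$ or $h=\tau$ proves the formula for $\sup Q$. The same argument applied to $-F$ interchanges $\alpha$ and $\beta$, and gives $\inf Q$. ∎

## 5. Proof of Theorem B

By Selberg's lemma we may pass to a torsion-free subgroup of finite index. This changes neither $\Lambda$ nor $P$. By Sullivan's cusp finiteness theorem [Su], $P$ has finitely many orbits. The Margulis lemma supplies the horoballs, so Section 3 applies with $k=1$.

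Let $\Omega=\widehat{\mathbb C}\setminus\Lambda$. We use Ahlfors' finiteness theorem [Ah]: the quotient $\Omega/\Gamma$ is a finite union of compact Riemann surfaces with finitely many points removed. Moreover, for each puncture there are coordinates in which $z\mapsto z+1$ belongs to $\Gamma$, and an upper half-plane contained in $\Omega$ covers a punctured neighbourhood of that puncture.

The main step classifies the limits of $\Lambda$ as seen from points far from the orbit.

**Lemma 5.** *Let $g_j$ be Möbius maps, and put $x_j=g_j^{-1}o$. Suppose $d(x_j,\Gamma o)\to\infty$ and $g_j\Lambda\to F$ in the Hausdorff metric, where $F$ has at least two points.*

*(a) Every component of $\widehat{\mathbb C}\setminus F$ is a round disc.*

*(b) If no $x_j$ lies in $\bigcup_{p\in P}H_p$, then $F$ is the sphere or a closed round disc.*

*Proof.* We may pass to subsequences and precompose the $g_j$ with elements of $\Gamma$. Assume $F\ne\widehat{\mathbb C}$. Fix $w\notin F$ and put $z_j=g_j^{-1}w$. In the metric $\sigma_{x_j}$, both the diameter of $\Lambda$ and the distance from $z_j$ to $\Lambda$ are bounded below for large $j$.

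Take any upper half-space coordinates with $\infty\in\Lambda$, and write $x_j=(y_j,\ell_j)\in\mathbb C\times(0,\infty)$. We claim that, in Euclidean distance,
$$|y_j-z_j|\lesssim\ell_j\approx\operatorname{dist}(z_j,\Lambda).\tag{5.1}$$
To see this, apply a similarity taking $x_j$ to $(0,1)$, so that $\sigma_{x_j}$ becomes the chordal metric up to a factor. The point $z_j$ is chordally separated from $\infty$, so it is bounded. It is also chordally separated from the rest of $\Lambda$. Finally, the diameter bound gives a bounded point of $\Lambda$. These three facts prove (5.1).

If a subsequence of the $z_j$ could be moved by $\Gamma$ into a compact subset of $\Omega$, then (5.1) would bound $d(x_j,\Gamma o)$ along it. So the images of the $z_j$ leave every compact subset of $\Omega/\Gamma$, and a subsequence tends to a puncture.

Use the coordinates belonging to that puncture. After moving by $\Gamma$, we have $0\le\operatorname{Re}z_j<1$ and $\operatorname{Im}z_j\to\infty$. The set
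$$Y=\{\operatorname{Im}\zeta:\zeta\in\Lambda\setminus\{\infty\}\}$$
is nonempty and bounded above. It is closed because $\Lambda$ is periodic. Translate so that $\max Y=0$. Then (5.1) gives
$$\ell_j\approx\operatorname{Im}z_j\approx|z_j|\to\infty,\qquad |y_j|\lesssim\ell_j.$$
Thus $x_j$ is within bounded hyperbolic distance of $(0,\ell_j)$. The maps $z\mapsto g_j(\ell_jz)$ therefore subconverge to a Möbius map $G$, and
$$G^{-1}F=\lim_j\ell_j^{-1}\Lambda.\tag{5.2}$$
This set contains $\mathbb R\cup\{\infty\}$ and misses the open upper half-plane. That half-plane contains $G^{-1}w=\lim z_j/\ell_j$. This proves (a).

For (b), we first show that the bounded components of $\mathbb R\setminus Y$ have uniformly bounded length. Suppose instead that there are components $(a_m,a_m+L_m)$ with $L_m\to\infty$. Put $g'_m(z)=(z-ia_m)/L_m$, and let $F'$ be a subsequential limit of $g'_m\Lambda$. By periodicity, $F'$ contains the lines $\operatorname{Im}z=0$ and $\operatorname{Im}z=1$. It misses the strip between them, so that strip is a component of its complement.

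The heights of the points $(g'_m)^{-1}o$ tend to infinity, so $z\mapsto z+1$ moves them by hyperbolic distances tending to zero. As $\Gamma$ is discrete and torsion-free, their distances from $\Gamma o$ tend to infinity. Part (a) therefore applies to $F'$. This is a contradiction, since a strip is not a round disc.

If $Y$ were bounded, then $\infty$ would be a bounded parabolic point of rank one. Then $x_j\in H_\infty$ for large $j$, contrary to the hypothesis of (b). So $Y$ is unbounded below and has bounded gaps. By periodicity, every point of the lower half-plane is within bounded Euclidean distance of $\Lambda$. By (5.2), $G^{-1}F$ is the closed lower half-plane together with $\infty$. ∎

Call $(\xi,t)$ *exterior* if $\xi_t\notin\bigcup_{p\in P}H_p$.

**Lemma 6.** *There is an absolute constant $c_0>0$ such that, for each $S\ge1$, there is $D$ with the following property. If $(\xi,t)$ is exterior and $d(\xi_t,\Gamma o)>D$, then $B(\xi,e^{-t}/2)$ contains at least $c_0e^{2S}$ points $\eta$ at mutual distances greater than $3e^{-t-S}$, with every $(\eta,t+S)$ exterior.*

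*Proof.* Choose $c_0$ so that, for every $S\ge1$, a Euclidean half-disc of radius $1/4$ contains at least $c_0e^{2S}$ points at mutual distances at least $4e^{-S}$.

The exterior condition on $(\eta,t+S)$ is automatic for large $D$. Indeed, $d(\eta_{t+S},\xi_t)\le S+O(1)$. If $\eta_{t+S}$ lay in a horoball, its depth would be at most $S+O(1)$. Lemma 3(c) would then give $d(\xi_t,\Gamma o)\le2S+O(1)$.

Suppose the remaining assertion fails for a sequence of exterior pairs $(\xi^j,t_j)$ with $d(\xi^j_{t_j},\Gamma o)\to\infty$. Then $t_j\to\infty$. Use coordinates with $o=(0,1)$. Let $g_j$ be a rotation about $o$ taking $\xi^j$ to $0$, followed by $z\mapsto e^{t_j}z$. Then $g_j\xi^j_{t_j}=o$, and
$$e^{t_j}\sigma(g_j^{-1}z,g_j^{-1}z')\to|z-z'|$$
locally uniformly on $\mathbb C^2$.

A subsequence of $g_j\Lambda$ converges to a set $F$ containing $0$ and $\infty$. By Lemma 5(b), the complement of $F$ is empty, or is an open Euclidean disc or half-plane not containing $0$. So $F$ contains a half-disc of radius $1/4$ centred at $0$. Choose separated points in it as above, and approximate them by points of $g_j\Lambda$. For large $j$ their preimages have the required properties, a contradiction. ∎

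**Completion of the proof.** Let $0<\varepsilon<1$. Since $\dim_{\rm H}\Lambda=2$ by [BJ],
$$r^{-(2-\varepsilon)}\lesssim_\varepsilon N_r(\Lambda)\lesssim r^{-2}\qquad(0<r\le1).\tag{5.3}$$
Inside the horoballs, (1.5) follows from Proposition 4, with $b=2$ for the upper bound and $b=2-\varepsilon$ for the lower bound. For exterior pairs the upper bound $N\lesssim e^{2s}$ holds for any subset of the sphere. It remains to prove
$$N(\xi,t,s)\ge c\,e^{(2-\varepsilon)s}\qquad\text{for exterior }(\xi,t).\tag{5.4}$$

Choose $S\ge1$ with $c_0e^{\varepsilon S}\ge1$, and take $D$ from Lemma 6. By Lemma 1 and (5.3), there is $c\in(0,e^{-2S}]$ such that (5.4) holds whenever $d(\xi_t,\Gamma o)\le D$. It also holds for $s<S$, since $N\ge1$.

We induct on $\lfloor s/S\rfloor$. Suppose $s\ge S$ and $d(\xi_t,\Gamma o)>D$, and take the points $\eta$ of Lemma 6. The balls $B(\eta,e^{-t-S})$ lie in $B(\xi,e^{-t})$. Their mutual distances exceed $e^{-t-S}\ge e^{-t-s}$. Hence
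$$N(\xi,t,s)\ge\sum_\eta N(\eta,t+S,s-S)\ge c_0e^{2S}\,c\,e^{(2-\varepsilon)(s-S)}\ge c\,e^{(2-\varepsilon)s}.$$
This proves (1.5). The dimension formulae follow because $\rho(\xi,t)\le t$ always, while $\rho(p,t)=t-u_p$ for $p\in P$ and $t\ge u_p$. ∎

## 6. Proof of Theorem C

The group $\Gamma$ is finitely generated [Bow]. Passing to a subgroup of finite index, we may assume it is torsion-free and orientation-preserving.

Let $\mathcal G^T$ be the geodesic flow, and let $v_z$ be the unit vector at $o$ pointing to $z$. The Bowen–Margulis–Sullivan measure of a geometrically finite group is finite, so [OS, Theorem 1.8] applies to the unit tangent sphere at $o$. It states that
$$e^{(n-\delta)T}\int_V\psi(\mathcal G^Tv_z)\,d\mathrm{vol}(z)\longrightarrow\mu(V)\,m(\psi)\qquad(T\to\infty)\tag{6.1}$$
for all $\psi\in C_c(\Gamma\backslash T^1X)$ and all Borel sets $V\subset\mathbb S^n$ with $\mu(\partial V)=0$. Here $m$ is a positive multiple of the Burger–Roblin measure. It is a Radon measure, and each $\mathcal G^T$ multiplies it by a positive constant.

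**Step 1: weak convergence.** For a unit vector $v$, choose half-space coordinates in which $v$ is based at $(0,1)$ and points to $0$. Let $\phi(v)$ be the Euclidean distance from $0$ to $\Lambda$ in these coordinates. The function $\phi$ is continuous and $\Gamma$-invariant, and $\phi\circ\mathcal G^T=e^T\phi$.

The flow translates of $\{\phi=1\}$ are pairwise disjoint. Since $m$ is $\sigma$-finite and is rescaled by the flow, $m\{\phi=1\}=0$. Thus (6.1) also holds for $\psi=\chi\mathbf 1_{\{\phi\le1\}}$ with $\chi\in C_c$.

We have $\sigma(z,\Lambda)=\phi(v_z)/\sqrt{1+\phi(v_z)^2}$. So, with $r=(1+e^{2T})^{-1/2}\sim e^{-T}$,
$$z\in\Lambda_r\iff\phi(\mathcal G^Tv_z)\le1.$$

By (4.3), the $r$-neighbourhood of $E_a(T)$ has $\nu_r$-mass $\lesssim e^{-\delta a}$. For every other $z\in\Lambda_r$, (4.1) shows that $\mathcal G^Tv_z$ lies in a compact set $K_a\subset\Gamma\backslash T^1X$ independent of $T$. Choose cutoffs $\chi_a\in C_c$, increasing to $1$, with $\chi_a=1$ on $K_a$. Then
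$$\limsup_{r\to0}\big|\nu_r(V)-\mu(V)\,m(\chi_a\mathbf 1_{\{\phi\le1\}})\big|\lesssim e^{-\delta a}.$$
Put $\kappa=m\{\phi\le1\}$. By (4.4), $\nu_r(\mathbb S^n)\approx1$. Letting $a\to\infty$ therefore gives $0<\kappa<\infty$, and $\nu_r(V)\to\kappa\mu(V)$ whenever $\mu(\partial V)=0$.

**Step 2: balls near the orbit.** We prove (1.6) when $d(\xi_t,\Gamma o)\le D$, with $M$ depending on $D$ and $\varepsilon$. Constants in this step may depend on $D$.

Choose $\gamma\in\Gamma$ with $d(\gamma\xi_t,o)\le D$. Let $U$ be the $R$-ball about $\xi$ in $\mathbb S^n$. The conformal derivative $|\gamma'|$ equals $(1-|y|^2)/|z-y|^2$, where $y=\gamma^{-1}o$ in the ball model. So $|\gamma'|\approx R^{-1}$ on $U$, and $\log|\gamma'|$ is $O(R^{-1})$-Lipschitz. On $\gamma U$ define
$$w=R\,|\gamma'|\circ\gamma^{-1},\qquad \tilde f=w^{-\delta}\,(f\circ\gamma^{-1}),$$
and extend $\tilde f$ by zero. These functions are uniformly bounded and uniformly Lipschitz, and $w\approx1$. Changing variables gives
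$$R^{-\delta}\mu(f)=\mu(\tilde f),\qquad R^{-\delta}\nu_r(f)=\int_{\gamma\Lambda_r}\tilde f\,(e^{-s}w)^{\delta-n}\,d\mathrm{vol}.$$

For $z\in\operatorname{supp}f$, the image under $\gamma$ of the $r$-ball about $z$ lies between the balls of radii $(1\pm o(1))e^{-s}w(\gamma z)$ about $\gamma z$. This holds uniformly as $s\to\infty$.

Given $\varepsilon'>0$, fix a finite partition of $\mathbb S^n$ into sets $V$ of diameter at most $\varepsilon'$ with $\mu(\partial V)=0$. On each nonempty $V\cap\operatorname{supp}\tilde f$ we have $w=(1+O(\varepsilon'))w_V$ for a constant $w_V\approx1$. Within this set, for large $s$, the set $\gamma\Lambda_r$ lies between $\Lambda_{r_-}$ and $\Lambda_{r_+}$, where
$$r_\pm=(1\pm O(\varepsilon'))e^{-s}w_V.$$
Also $\tilde f$ varies by $O(\varepsilon')$ on $V$. Applying Step 1 to the finitely many sets $V$ gives
$$R^{-\delta}\nu_r(f)=\kappa\mu(\tilde f)+O(\varepsilon')$$
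for all large $s$, uniformly in $\xi$, $t$ and $f$. Since $\mu(B(\xi,R))\approx R^\delta$, this proves (1.6) in this case.

**Step 3: balls deep in a cusp.** Fix $J\ge2$ and write $\rho=\rho(\xi,t)$. If $\rho\le J$, then Step 2 applies by (4.1). So assume $\xi_t\in H_p$ and $\rho>J$, and take $M\ge2J$.

Put $R'=e^{-t-\rho}$, so that $r/R'\le e^{-M}$. Let $\{\eta^i\}$ be a maximal $R'/8$-separated subset of $\Lambda$. Choose $O(1/R')$-Lipschitz functions $\chi_i\ge0$, supported within $R'/2$ of $\eta^i$, whose sum is at most $1$ and equals $1$ on $\Lambda_{R'/8}$. Then $f=\sum_if\chi_i$ on $\Lambda_r$, and only points $\eta^i\in B(\xi,R)$ contribute. We sort these points using the sets $A_j$ of Lemma 3(b).

Suppose $\eta=\eta^i\in A_j$ with $j\le J$. By (2.2),
$$h_p(\eta_{t+\rho})=\min\{t+\rho-u_p,\ \log\lambda_p(\eta)-t-\rho\}+O(1).$$
This lies between $-O(1)$ and $2J+O(1)$. As the horoballs are disjoint, $\rho(\eta,t+\rho)\le2J+O(1)$. By (4.1), Step 2 applies at radius $R'$ to a fixed multiple of $f\chi_i$. For $M$ large in terms of $J$ and $\varepsilon$, these terms contribute a total error at most
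$$\varepsilon\sum_i\mu(B(\eta^i,R'))\lesssim\varepsilon\,\mu(B(\xi,R)),$$
by bounded overlap and doubling.

Any remaining terms are supported within $4Re^{-J}$ of $p$. They occur only if $\sigma(\xi,p)<2R$, in which case $\rho=t-u_p+O(1)$. Put $B'=B(p,5Re^{-J})$. Their total error is
$$\lesssim\mu(B')+r^\delta N_r(B').$$
The depth associated with $B'$ is $\rho+J+O(1)$, and $s-J\ge\rho+J$. So (1.2) and (1.3) bound both terms by a constant multiple of
$$e^{-\delta(t+J)+(k(p)-\delta)(\rho+J)}\approx e^{-(2\delta-k(p))J}\mu(B(\xi,R)).$$
The implied constants in both error bounds are independent of $J$. Choosing first $J$ and then $M$ large proves (1.6). ∎
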